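\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\Inc}{\mathrm{Inc}(\NN)}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\ini}{\mathrm{in}_{\preceq}}
\newcommand{\Ack}{\mathrm{Ack}}
\newcommand{\lt}[1]{\mathsf{#1}}

\begin{document}

\title{Uniform bounds for initial ideals in non-Noetherian polynomial rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lindner proved that for an $\Inc$-invariant ideal chain in $\KK[x_{i,j}\mid 1\le i\le c,\ j\in\NN]$, the stability indices of the initial chains with respect to $\Inc$-compatible term orders are bounded by a constant depending on the chain. We replace this constant by a computable function of $c$, the stability index of the chain and the degrees of its generators, valid over all fields, and we extend the bound to a larger class of term orders. We then show that no primitive recursive function can serve as such a bound. This is so already for symmetric ideals generated by quadratic binomials, and already for $c=2$. For arbitrary term orders there is no bound at all, even for a single symmetric chain of prime ideals.
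\end{abstract}

\maketitle

\section{Introduction}

In finitely many variables, the finiteness of the set of initial ideals of an ideal has a quantitative form. The degrees needed in a Gr\"obner basis are at most doubly exponential in the number of variables \cite{Du}, and such growth does occur \cite{MM,BS}. For invariant ideal chains in infinitely many variables, Lindner \cite{Li} proved the qualitative statement. This article supplies a quantitative one, which turns out to look very different.

Let $\KK$ be a field, $\NN=\{1,2,\dots\}$, $\NN_0=\NN\cup\{0\}$ and $[n]=\{1,\dots,n\}$. Put $R=\KK[x_{i,j}\mid i\in[c],\,j\in\NN]$. The variables with second index $j$ form the $j$th \emph{column}, and $R_n$ is the subring generated by the first $n$ columns. The monoid $\Inc$ of strictly increasing maps $\NN\to\NN$ acts by $p\cdot x_{i,j}=x_{i,p(j)}$. We use the same notation for other maps of columns, and we set $\Inc_{m,n}=\{p\in\Inc\mid p(m)\le n\}$.

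A chain $J_\circ$ of ideals $J_n\subseteq R_n$ is \emph{$\Inc$-invariant} if $\Inc_{m,n}\cdot J_m\subseteq J_n$ for all $m\le n$. It is \emph{$S_\infty$-invariant} if, in addition, each $J_n$ is stable under permutations of the $n$ columns. By \cite{HS}, every $\Inc$-invariant chain admits an $N$ such that $\Inc_{N,n}\cdot J_N$ generates $J_n$ for all $n\ge N$. The least such $N$ is the \emph{stability index} $\Ind(J_\circ)$. We say that $J_\circ$ has \emph{type $(r,d)$} if $\Ind(J_\circ)\le r$ and $J_1,\dots,J_r$ are generated in degrees at most $d$. Every invariant chain has a type.

A term order $\preceq$ on $R$ is \emph{$\Inc$-compatible} if $f\preceq g$ implies $p\cdot f\preceq p\cdot g$ for all monomials $f,g$ and all $p\in\Inc$. The chain $\ini(J_\circ)$ of initial ideals is then invariant again. The main theorem of \cite{Li} states that for each fixed chain the set
\[
\mathrm I(J_\circ)=\{\Ind(\ini(J_\circ))\mid\ \preceq\text{ is }\Inc\text{-compatible}\}
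\]
is bounded. Its proof is by contradiction and does not say what the bound depends on.

We allow more term orders. Call $\preceq$ \emph{$k$-compatible} if there is a colouring $\kappa\colon\NN\to[k]$ such that $f\preceq g$ implies $p\cdot f\preceq p\cdot g$ whenever $p$ is a strictly increasing, colour-preserving map defined on the columns occurring in $f$ or $g$. The case $k=1$ is $\Inc$-compatibility. Further examples come from non-negative weights with at most $k$ different column vectors, with ties broken by an $\Inc$-compatible order.

\begin{theorem}\label{thm:upper}
There is a computable function $\beta(c,r,d,k)$ with the following property. Over any field, let $J_\circ$ be an $\Inc$-invariant chain of type $(r,d)$, let $\preceq$ be a $k$-compatible term order, and put $N=\beta(c,r,d,k)$. Then
\begin{equation}\label{eq:local}
\ini(J_n)=\sum_{p\in\Inc_{N,n}}\big\langle \ini(f)\mid 0\ne f\in p\cdot J_N\big\rangle_{R_n}\qquad\text{for all }n\ge N .
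\end{equation}
In particular, $\max \mathrm I(J_\circ)\le\beta(c,r,d,1)$.
\end{theorem}

Consequently, all chains of a given type together have only finitely many initial chains (Corollary \ref{cor:finite}). Some hypothesis on the term order is needed: in Theorem \ref{thm:allorders} we give an $S_\infty$-invariant chain of prime ideals and a term order for which \eqref{eq:local} fails for every $N$.

The function $\beta$ comes from Higman's lemma and is enormous. In view of the classical case one might expect it to be replaceable by an iterated exponential. Most of our work goes into showing that it is not, even if one may choose the term order.

\begin{theorem}\label{thm:lower}
Let $\KK$ be any field and let $F\colon\NN\to\NN$ be primitive recursive.
\begin{enumerate}
\item For all sufficiently large $c$ there is an $S_\infty$-invariant chain of type $(2,2)$ with $\min\mathrm I(J_\circ)>F(c)$.
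\item For fixed $c\ge2$ and all sufficiently large $d$ there is an $\Inc$-invariant chain of type $(2,d)$ with $\min\mathrm I(J_\circ)>F(d)$.
\end{enumerate}
The ideals are generated by homogeneous binomials. Moreover, for some $n$, every Gr\"obner basis of $J_n$, with respect to any term order, has an element of degree greater than $F(c)$ in case (1) and greater than $F(d)$ in case (2).
\end{theorem}

Equivariant Gr\"obner bases can be computed by algorithms whose termination rests on Noetherianity up to symmetry; see \cite{HKL} and, in greater generality, \cite{GLa,GLo}. In the last section of \cite{HKL}, Hillar, Krone and Leykin ask for upper bounds and worst-case lower bounds on the size of such bases. The two theorems provide both for the ring $R$. The bounds do not match, and we leave open the exact growth rate as well as the case $c=1$ of Theorem \ref{thm:lower}(2).

The proof of Theorem \ref{thm:upper} builds on Lindner's doubling argument. We combine it with a bound on sequences of controlled growth, in the spirit of Seidenberg \cite{Se}. For Theorem \ref{thm:lower} we encode counters in binomial ideals, as Mayr and Meyer did \cite{MM}, and detect their size through syzygies, as in \cite{BS}. The link between invariant binomial ideals and reversible Petri nets with data appears in \cite{GLa}. Our nested counters resemble those of Lazi\'c and Totzke \cite{LT}, who obtained an Ackermannian lower bound for coverability in Petri nets with data. Their nets need not be reversible, whereas every rule given by a binomial can be run backwards.

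Section \ref{sec:prep} collects the tools for Theorem \ref{thm:upper}. Section \ref{sec:upper} contains its proof, its consequences and the example concerning arbitrary term orders. Theorem \ref{thm:lower} is proved in Section \ref{sec:lower}.

\section{Technical preparations}\label{sec:prep}

We need two classical results. The first is a degree bound.

\begin{lemma}[Dub\'e \cite{Du}]\label{lem:dube}
An ideal of $R_n$ generated in degrees at most $d$ has, for every term order, a Gr\"obner basis of degree at most
\[
2\,(d^2/2+d)^{2^{cn-1}}\le\Delta(n):=(d+1)^{2^{cn}}.
\]
\end{lemma}

For the second, order $[k]\times\NN_0^c$ by declaring $(\kappa,a)\le(\kappa',a')$ if $\kappa=\kappa'$ and $a\le a'$ componentwise. A word $w$ over this set \emph{embeds} in a word $w'$ if some subsequence of $w'$ of the same length dominates $w$ letter by letter. Higman's lemma \cite{Hi} says that in any infinite sequence of words, some word embeds in a later one.

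Fix $c,r,d,k$. Call a sequence of words $w_1,\dots,w_t$ \emph{admissible} if no word embeds in a later one and, for each $i$, the word $w_i$ has length at most $2^ir$ and the entries of its vectors sum to at most $\Delta(2^ir)$.

\begin{lemma}\label{lem:length}
Admissible sequences have a maximal length $\ell(c,r,d,k)$, and the function $\ell$ is computable.
\end{lemma}

\begin{proof}
Under extension, the admissible sequences form a finitely branching tree. By Higman's lemma it has no infinite branch, so it is finite by K\"onig's lemma. Its height is found by listing its levels until one is empty.
\end{proof}

Now let $J_\circ$ be an invariant chain of type $(r,d)$. For a finite set $A\subset\NN$, let $R_A$ be the polynomial ring on the columns in $A$ and let $p_A\colon[|A|]\to A$ be the increasing bijection. Put $J_A=p_A\cdot J_{|A|}\subseteq R_A$, with $J_\emptyset=0$. Invariance means that $J_B\subseteq J_A$ for $B\subseteq A$. If $|A|\ge r$, then $J_A$ is generated by the $J_B$ with $B\subseteq A$ and $|B|=r$. In particular, every $J_A$ is generated in degrees at most $d$.

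An $\Inc$-compatible order is total, so $p_A$ both preserves and reflects it. Hence so does $p_B\circ p_A^{-1}$ whenever $|A|=|B|$. This shows that $\Inc$-compatible orders are $1$-compatible; the converse is clear.

Given any term order on $R$, put $L_A=\ini(J_A)\subseteq R_A$. We call $A$ \emph{critical} if $L_A$ is not generated by the $L_B$ with $B\subsetneq A$. The following is the key proposition of \cite[Section 2]{Li}, freed from the compatibility assumption.

\begin{proposition}\label{prop:gap}
Let $\preceq$ be any term order and let $N\ge r$. If no critical set $A$ satisfies $N<|A|\le 2N$, then no critical set has more than $N$ elements.
\end{proposition}

\begin{proof}
Choose a Gr\"obner basis $G_B$ of $J_B$ for each $B$ with $|B|\le N$. Let $G(A)$ be the union of the $G_B$ with $B\subseteq A$. As $N\ge r$, the set $G(A)$ generates $J_A$. If $|A|\le2N$, it is a Gr\"obner basis, by the hypothesis and induction on $|A|$.

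For arbitrary $A$, any two elements of $G(A)$ lie in $G(A')$ for some $A'\subseteq A$ with $|A'|\le 2N$. Their $S$-polynomial therefore reduces to zero with respect to $G(A')\subseteq G(A)$. By Buchberger's criterion $G(A)$ is a Gr\"obner basis of $J_A$, so $A$ is not critical if $|A|>N$.
\end{proof}

\section{Proof of Theorem \ref{thm:upper} and implications}\label{sec:upper}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Put $\ell=\ell(c,r,d,k)$ and $N=\beta(c,r,d,k):=2^\ell r$. Suppose that some critical set has more than $N$ elements. By Proposition \ref{prop:gap}, for each $i\in[\ell+1]$ there is a critical set $A_i$ with $2^{i-1}r<|A_i|\le2^ir$.

Choose a minimal monomial generator $g_i$ of $L_{A_i}$ that lies outside the ideal generated by the $L_B$ with $B\subsetneq A_i$. By Lemma \ref{lem:dube}, $\deg g_i\le\Delta(2^ir)$. Let $w_i$ be the word of length $|A_i|$ that lists, for the columns of $A_i$ in increasing order, the colour of the column and the exponent vector of $g_i$ in it.

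Assume that $w_i$ embeds in $w_j$ for some $i<j$. Then there is an increasing, colour-preserving bijection $p$ from $A_i$ onto a set $B\subseteq A_j$ such that $p\cdot g_i$ divides $g_j$. Since $|A_i|<|A_j|$, we have $B\neq A_j$. The map $p$ carries $J_{A_i}$ onto $J_B$ and preserves $\preceq$, so $p\cdot g_i\in L_B$. This contradicts the choice of $g_j$. Hence $w_1,\dots,w_{\ell+1}$ is admissible, which contradicts the definition of $\ell$.

So all critical sets have at most $N$ elements. By induction on $|A|$, each $L_A$ is generated by the $L_B$ with $B\subseteq A$ and $|B|\le N$. For $A=[n]$ with $n\ge N$, every such $B$ lies in an $N$-element subset of $[n]$, and \eqref{eq:local} follows. If $k=1$, then $\ini(p\cdot f)=p\cdot\ini(f)$, so \eqref{eq:local} gives $\Ind(\ini(J_\circ))\le N$.
\end{proof}

In the next statement we identify a monomial ideal with its set of monomials, so that the field plays no role.

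\begin{corollary}\label{cor:finite}
Let $N=\beta(c,r,d,1)$. As $\KK$ ranges over all fields, $J_\circ$ over all invariant chains of type $(r,d)$ and $\preceq$ over all $\Inc$-compatible term orders, at most $2^{N(\Delta(N)+1)^{cN}}$ chains $\ini(J_\circ)$ occur. In particular, the homogeneous chains of type $(r,d)$ have only finitely many sequences of Hilbert series.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:upper}, $\ini(J_\circ)$ is determined by its first $N$ members. Each of them is generated by monomials of degree at most $\Delta(N)$ in at most $cN$ variables.
\end{proof}

\begin{corollary}\label{cor:universal}
Let $J_\circ$ have type $(r,d)$ and let $N=\beta(c,r,d,k)$. There is a finite set $U\subseteq J_N$ of polynomials of degree at most $\Delta(N)$ such that, for all $k$-compatible term orders simultaneously, $\Inc_{N,n}\cdot U$ is a Gr\"obner basis of $J_n$ for every $n\ge N$, and $\Inc\cdot U$ is a Gr\"obner basis of $\bigcup_nJ_n$.
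\end{corollary}

\begin{proof}
For each set of monomials of degree at most $\Delta(N)$ that is the support of a non-zero element of $J_N$, put one such element into $U$. By Lemma \ref{lem:dube}, $U$ is a Gr\"obner basis of $J_N$ for every term order on $R_N$. Hence $p\cdot U$ is a Gr\"obner basis of $p\cdot J_N$ for every term order. Now apply \eqref{eq:local}.
\end{proof}

Every ideal of $R$ generated by the $\Inc$-orbits of polynomials of degree at most $d$ in $R_r$ is the union of a chain of type $(r,d)$. So Corollary \ref{cor:universal} bounds both the number of columns and the degree of an equivariant Gr\"obner basis of such an ideal.

We turn to arbitrary term orders.

\begin{remark}
If the $J_n$ are binomial ideals, then \eqref{eq:local} holds for all term orders, with an $N$ depending only on the chain. The argument is the one familiar from Graver bases; see \cite{LR} for symmetric lattices.

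Suppose that $A_1,A_2,\dots$ have strictly increasing sizes and that $A_i$ is critical for $\preceq_i$. Choose $g_i$ as in the proof above. The element of the reduced Gr\"obner basis of $J_{A_i}$ with leading monomial $g_i$ has at most two terms. Let $g_i'$ be its other monomial, or $g_i'=g_i$ if there is none. Higman's lemma for words over $\NN_0^{2c}$ gives $i<j$ and an increasing bijection $p\colon A_i\to B\subsetneq A_j$ with $p\cdot g_i\mid g_j$ and $p\cdot g_i'\mid g_j'$. One of $p\cdot g_i$ and $p\cdot g_i'$ lies in $\mathrm{in}_{\preceq_j}(J_B)$. This contradicts either the choice of $g_j$ or the reducedness of the basis.
\end{remark}

Beyond binomials this fails. Our example is the ideal of quadratic polynomials with a common root, whose determinantal equations are studied in \cite{CMSS}.

\begin{theorem}\label{thm:allorders}
Let $c=3$. Over any field there are an $S_\infty$-invariant chain $J_\circ$ of homogeneous prime ideals and a term order $\preceq$ on $R$ such that, for every $n\ge3$, the ideal $\ini(J_{2n})$ has a minimal generator involving $n+2$ columns. In particular, \eqref{eq:local} fails for every $N$.
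\end{theorem}

\begin{proof}
Write $y_{e,j}=x_{e+1,j}$ and $q_j=y_{0,j}+y_{1,j}t+y_{2,j}t^2$, and let
\[
J_n=R_n\cap\langle q_1,\dots,q_n\rangle_{R_n[t]}.
\]
The ring $R_n[t]/\langle q_1,\dots,q_n\rangle$ is a polynomial ring, so $J_n$ is prime. It is homogeneous in each column, and the chain is $S_\infty$-invariant. Let $\preceq$ be any term order refining the weight
\[
\omega(y_{0,j})=4j,\qquad \omega(y_{1,j})=2j+3,\qquad\omega(y_{2,j})=0 .
\]
Put $z_0=y_{0,3}$, $z_i=y_{1,2i}$ for $i\in[n]$, and $z_{n+1}=y_{2,2n-1}$. These variables lie in $n+2$ different columns. We claim that $g=z_0z_1\cdots z_{n+1}$ is a minimal generator of $\ini(J_{2n})$.

Consider the square matrix whose rows $0,\dots,n+1$ list the coefficients of $1,t,\dots,t^{n+1}$ in
\[
q_3,\qquad t^{i-1}q_{2i}\quad(i\in[n]),\qquad t^{n-1}q_{2n-1}.
\]
Modulo the $q_j$ it annihilates $(1,t,\dots,t^{n+1})^T$, so its determinant lies in $J_{2n}$. Its diagonal is $z_0,\dots,z_{n+1}$. Add $2l^2$ to the weight of each entry that is a coefficient of $t^l$. This raises the weights of all terms of the determinant by the same amount. With $\mu_i=2i^2+4i+3$, the three non-zero entries then have weights
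\[
(12,11,8),\qquad(\mu_i-1,\mu_i,\mu_i-1),\qquad(\mu_n-5,\mu_n-2,\mu_n-1)
\]
in row $0$, row $i\in[n]$ and row $n+1$, respectively. In each row the diagonal entry is strictly the heaviest. Hence $g\in\ini(J_{2n})$.

Now suppose that $g/z_i=\ini(f)$ for some $i$ and some $f\in J_{2n}$. We may assume that $f$ is homogeneous in each column. Put $\theta=4i$. For $e=0,1,2$, the numbers $\omega(y_{e,j})+e\theta$ equal $2j+\theta$ plus $-\delta$, $3$, $\delta$, respectively, where $\delta=\theta-2j$. Let $z_l=y_{e,j}$ with $l\ne i$. Then $\delta\ge-2$ if $l=0$, $|\delta|\ge4$ if $l\in[n]$, and $\delta\le2$ if $l=n+1$. In each case there is an $e'$ with
\[
\omega(y_{e',j})+e'\theta>\omega(y_{e,j})+e\theta .
\]
For each $l\neq i$, substitute
\[
y_{e,j}\mapsto\tau^{\omega(y_{e,j})},\qquad y_{e',j}\mapsto-\tau^{\omega(y_{e,j})+(e-e')\theta}
\]
in $\KK[\tau^{\pm1}]$, and send all other variables of $R$ to $0$. Under $t\mapsto\tau^\theta$ all $q_j$ vanish, so $f$ vanishes.

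However, $g/z_i$ is sent to $\tau^{\omega(g/z_i)}$. Every other monomial $m$ of $f$ contains a variable different from the $z_l$ with $l\ne i$. It is therefore sent to $0$ or to $\pm\tau^s$ with $s<\omega(m)\le\omega(g/z_i)$. Thus $f$ does not vanish, a contradiction.
\end{proof}

\section{Chains with very large stability indices}\label{sec:lower}

We use the Ackermann functions
\[
\Ack_0(N)=N+1,\qquad\Ack_{k+1}(N)=\Ack_k^{N+1}(1),
\]
where the exponent denotes iteration. It is classical that $\Ack_k(k)$ eventually exceeds every primitive recursive function of $k$. Since $\Ack_{k+1}(N)\ge\Ack_k(N+1)$, so does $\Ack_k(0)$. Our strategy is to build a small rewriting system containing a cycle of length more than $\Ack_k(0)$ that cannot be decomposed into short cycles. A Gr\"obner basis of small degree would yield such a decomposition.

We name the rows of variables by \emph{letters} and write $a_j$ for the variable in row $a$ and column $j$. A \emph{rule} of width $s$ is a pair $u\to v$ of monomials of $R_s$ having the same positive degree in each of the $s$ columns. A \emph{system} is a finite list of rules, declared to be either \emph{ordered} or \emph{symmetric}. Its \emph{size} is the number of letters plus the sum of the degrees of the rules.

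A \emph{move} is a step $g\,(p\cdot u)\to g\,(p\cdot v)$, where $g$ is a monomial and $p\colon[s]\to\NN$ is strictly increasing in the ordered case and injective in the symmetric case. The moves are the edges of a directed multigraph on the monomials. Walks may traverse edges in either direction, and \emph{component} means connected component in this sense. Moves preserve the degree in each column, so the component $C(g)$ of a monomial $g$ has at most $c^{\deg g}$ elements.

Let $J_n$ be generated by the binomials $p\cdot u-p\cdot v$ with $p([s])\subseteq[n]$. This chain is $\Inc$-invariant, and $S_\infty$-invariant in the symmetric case. It has type $(r,d)$ if all rules have width at most $r$ and degree at most $d$.

A \emph{word} is a monomial of degree one in each column of some $R_n$; we write it as a string of letters. In the ordered case, Lemma \ref{lem:quadrics} and the machines defined below refer only to rules between words and to components consisting of words.

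Suppose that each rule carries an integer weight. The weight $\mathrm{wt}(\gamma)$ of a walk $\gamma$ is the sum of the weights of its moves, with backward moves counted negatively. A component is \emph{$M$-essential} if it contains a closed walk of non-zero weight and every such walk visits more than $M$ distinct monomials. The next lemma is a quantitative form of the principle that critical pairs generate all cycles of a convergent rewriting system \cite{SOK}.

\begin{lemma}\label{lem:cycles}
Let $C\subset R_n$ be an $M$-essential component of a system whose rules have degree at most $D$. If $\ini(J_n)$ is generated in degrees at most $D$ for some term order, then $M<c^{2D}$.
\end{lemma}

\begin{proof}
Assume that $M\ge c^{2D}$. Call a walk \emph{short} if it arises from a walk among monomials of degree at most $D$ by multiplication with a fixed monomial. Every move is short. We make two observations.

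(a) \emph{If $g\in R_n$ is not the least element of $C(g)$, then a short walk leads from $g$ to a smaller monomial.} Indeed, $g\in\ini(J_n)$, so some divisor $g'$ of $g$ of degree at most $D$ lies in $\ini(J_n)$. The space $J_n$ is spanned by the differences of the endpoints of moves. So the coefficients of any of its elements sum to zero on each component, and $g'$ is not least in $C(g')$. Multiply a walk from $g'$ to a smaller monomial by $g/g'$.

(b) \emph{If $g$ divides an element of $C$ and $\deg g\le2D$, then all closed walks in $C(g)$ have weight zero.} Indeed, a multiple of such a walk is a closed walk in $C$ visiting at most $c^{2D}\le M$ monomials.

We construct a function $\varphi$ on $C$ such that every short walk from $w'$ to $w''$ has weight $\varphi(w')-\varphi(w'')$. Let $w\in C$, and suppose that this has been achieved for all $w',w''\prec w$. If $w$ is least in $C$, put $\varphi(w)=0$. Otherwise (a) gives a short walk from $w$ to a smaller monomial.

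Let $\gamma_1,\gamma_2$ be two such walks, ending in $w_1,w_2$. They are multiples of walks starting at divisors $g_1,g_2$ of $w$ of degree at most $D$. Put $g=\mathrm{lcm}(g_1,g_2)$ and $f=w/g$. Then each $\gamma_i$ is $f$ times a walk in $C(g)$. By repeated use of (a), we can join $w_i/f$ to the least element $g_0$ of $C(g)$ by short walks with decreasing endpoints. After multiplication by $f$, these have total weight $\varphi(w_i)-\varphi(fg_0)$ by the induction hypothesis. Now (b) gives
\[
\mathrm{wt}(\gamma_1)+\varphi(w_1)=\mathrm{wt}(\gamma_2)+\varphi(w_2),
\]
and we let $\varphi(w)$ be this common value. Short walks from $w$ to itself have weight zero by (b). This completes the induction.

Since every move is short, all closed walks in $C$ have weight zero, a contradiction.
\end{proof}

Long rules cost us nothing, because they can be carried out one letter at a time.

\begin{lemma}\label{lem:quadrics}
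If a system has an $M$-essential component, then so does a system of the same kind all of whose rules have degree two. The new size is bounded by a fixed polynomial in the old one.
\end{lemma}

\begin{proof}
Let $C$ be the given component. Shift all rules and all monomials of $C$ one column to the right and multiply them by $\lt z_1$, where $\lt z$ is a new letter. In the symmetric case, take another new letter $\star$, and multiply each side of each rule and each monomial of $C$ by $\star_j$ for all columns $j$ that it occupies. Neither step changes $C$ as a weighted graph.

Let $\rho=(u^1\to u^2)$ be a rule, now of degree $t\ge2$. For $\epsilon=1,2$ write $u^\epsilon=\prod_{l=1}^ta(\epsilon,l)_{j_l}$ with $j_1\le\dots\le j_t$ and $a(\epsilon,1)=\lt z$. Replace $\rho$ by the rules
\[
\lt H(\epsilon,l)\;a(\epsilon,l+1)\ \to\ \lt T(l)\;\lt H(\epsilon,l+1)\qquad(\epsilon=1,2;\ 1\le l<t).
\]
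On each side, both factors lie in column $1$ if $j_l=j_{l+1}$; otherwise they lie in columns $1$ and $2$, in this order. We set $\lt H(\epsilon,1)=\lt z$ and $\lt H(1,t)=\lt H(2,t)$. Apart from this, the letters $\lt H$ and $\lt T$ are new, distinct, and used for $\rho$ only. The rule with $(\epsilon,l)=(1,t-1)$ gets the weight of $\rho$, and the others get weight zero.

Let $C'$ be the set of monomials obtained from some $w\in C$ by applying in turn the first $l-1$ of these rules, for some $\rho$, $\epsilon$ and $l\in[t]$. Such a monomial contains exactly one letter $\lt H$, and its new letters record the columns that were used. If $l<t$, any forward move leads to $C'$, and the only possible backward move undoes the last step.

If $l=t$, the columns used define a map $p$ such that $p\cdot u^\epsilon$ divides $w$. In the ordered case $p$ is strictly increasing. In the symmetric case it is injective, because $w$ contains each $\star_j$ at most once. So our monomial belongs to a move $w^1\to w^2$ of $\rho$ in $C$. It is reached from $w^\epsilon$ by the rules with index $\epsilon$, for both values of $\epsilon$, and the only moves at it undo the last step of one of these two paths.

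Hence $C'$ is a component. Map each monomial with $l<t$ to its $w$, and each monomial with $l=t$ to its $w^2$. Every move in $C'$ then either has weight zero and collapses to a vertex, or becomes a move of $C$ of the same weight. Every closed walk in $C$ is the image of a closed walk in $C'$. Therefore $C'$ is $M$-essential.
\end{proof}

We now describe reversible counters. Take three labels $\mathrm{up}$, $\mathrm{zero}$, $\mathrm{full}$, and put
\[
\mathcal T_M=\{(y,\mathrm{up},y+1)\mid0\le y<M\}\cup\{(0,\mathrm{zero},0),\ (M,\mathrm{full},M)\}.
\]
Consider a directed multigraph in which some edges carry labels. It \emph{counts to $M$} if there is a map $h$ from its vertices onto $\{0,\dots,M\}$ such that
\begin{itemize}
\item the unlabelled edges preserve $h$ and connect each fibre of $h$;
\item the triples $(h(g),\lambda,h(g'))$, for edges $g\to g'$ with label $\lambda$, are exactly the elements of $\mathcal T_M$.
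\end{itemize}
Such a graph is connected.

A \emph{machine} is a system in which each rule is \emph{silent}, or an \emph{input} rule with a label, or an \emph{output} rule with a label. For $N\in\NN_0$ we define a graph $\Gamma_N$ on the pairs $(w,x)$, where $w$ is a monomial and $0\le x\le N$.
\begin{itemize}
\item A silent or output move $w\to w'$ gives an edge $(w,x)\to(w',x)$ for each $x$.
\item An input move $w\to w'$ with label $\lambda$ gives an edge $(w,x)\to(w',x')$ for each $(x,\lambda,x')\in\mathcal T_N$.
\end{itemize}
Edges coming from output moves keep their labels, and all other edges are unlabelled. The machine \emph{computes} a function $\psi\colon\NN_0\to\NN_0$ if, for every $N$, some component of $\Gamma_N$ counts to $\psi(N)$.

\begin{lemma}\label{lem:base}
The function $\Ack_0$ is computed by an ordered machine and by a symmetric machine.
\end{lemma}

\begin{proof}
Take four letters $\lt o,\lt i,\lt o',\lt i'$ and the following rules of width one:
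\[
\begin{array}{l|ccc}
&\mathrm{up}&\mathrm{zero}&\mathrm{full}\\\hline
\text{input}&\lt i\to\lt o&\lt o\to\lt o'&\lt i\to\lt i'\\
\text{output}&\lt o\to\lt i&\lt o'\to\lt o'&\lt i'\to\lt i'
\end{array}
\]
The vertices $(\lt o,x)$ and $(\lt i,x)$ for $0\le x\le N$, together with $(\lt o',0)$ and $(\lt i',N)$, form a component of $\Gamma_N$. It counts to $N+1$, with $h=x$ at the letters $\lt o,\lt o'$ and $h=x+1$ at $\lt i,\lt i'$.
\end{proof}

The heart of the construction is the next proposition. The point is that one finite list of rules works for all $N$.

\begin{proposition}\label{prop:iterate}
If a machine computes $\psi$, then a machine of the same kind computes $N\mapsto\psi^{N+1}(1)$. The new size is bounded by a fixed polynomial in the old one.
\end{proposition}

\begin{proof}
\emph{Step 1: copies in series.} Take new letters $\lt s,\lt s'$ and the three \emph{source rules} $\lt s\to\lt s'$ (up), $\lt s\to\lt s$ (zero) and $\lt s'\to\lt s'$ (full). They define a graph $G_0$ on two vertices that counts to $N_0=1$. Put $N_i=\psi(N_{i-1})$.

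Suppose that $G_{i-1}$ counts to $N_{i-1}$ by means of $h$. Choose a component $C_i$ of $\Gamma_{N_{i-1}}$ that counts to $N_i$. Let $G_i$ have as vertices the pairs $(g,w)$ with $g\in G_{i-1}$ and $(w,h(g))\in C_i$. Its edges are of three kinds: an unlabelled edge on $g$; a silent or output move on $w$; and a labelled edge on $g$ together with an input move on $w$ with the same label. Only the output moves on $w$ are labelled in $G_i$. Since $C_i$ is a component, each of these operations, performed forwards or backwards at a vertex, leads to a vertex.

The map $(g,w)\mapsto(w,h(g))$ is onto $C_i$, and the edges of the first kind preserve and connect its fibres. The other edges map to edges of $C_i$, respecting labels, and every edge of $C_i$ arises in this way. Hence $G_i$ counts to $N_i$.

Fix $N$ and put $G=G_{N+1}$, which counts to $\psi^{N+1}(1)$. Its vertices are tuples $(w_0,\dots,w_{N+1})$ of monomials, which we call \emph{blocks}. Each block occupies a fixed set of columns. The edges of $G$ are given by \emph{compound rules}. Such a rule consists of a left rule applied to $w_{i-1}$ and a right rule applied to $w_i$, for some $i\in[N+1]$, and is of one of three types:
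\begin{itemize}
\item[(a)] the left rule is empty and the right rule is silent;
\item[(b)] the left rule is an output or source rule, and the right rule is an input rule with the same label;
\item[(c)] the left rule is empty, the right rule is an output rule, and $i=N+1$ is required.
\end{itemize}
Only type (c) gives labelled edges. The vertex set of $G$ is closed under compound rules in both directions, and the list of compound rules does not depend on $N$.

\smallskip
\emph{Step 2: frames.} We place the blocks on disjoint sets of columns and multiply by a monomial in new letters. This monomial, together with the value $x$, is called the \emph{frame}. The input rules of the new machine will involve the frame only. In addition there will be one \emph{working rule} for each compound rule. It is silent for types (a) and (b), and an output rule with the corresponding label for type (c). We will exhibit a set $\mathcal F$ of frames such that
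\begin{itemize}
\item[(i)] $\mathcal F$ is a component with respect to the input edges;
\item[(ii)] at a frame in $\mathcal F$, each move of a working rule, forwards or backwards, fixes the frame and acts on the blocks as its compound rule does;
\item[(iii)] every application of a compound rule is realized in this way at some frame in $\mathcal F$.
\end{itemize}
Then $\mathcal F\times G$ is a component of the new graph $\Gamma_N$. It counts to the same number as $G$, by means of the function $h$ of $G$, and this proves the proposition. The bound on the size will be evident from the rules.

\smallskip
\emph{Step 3: the ordered case.} Take new letters $\lt q,\lt q',\lt q'',\lt e$ and three new \emph{separators} $\circ,\bullet,\#$. The initial frame has $x=0$ and surrounds the blocks as follows, using $N+3$ separators:
\[
\lt q\ {\circ}\ w_0\ {\circ}\ w_1\ {\circ}\ \cdots\ {\circ}\ w_{N+1}\ \lt e\ {\circ}.
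\]
The input rules are
\[
\begin{array}{ll}
\lt q\,{\circ}\,{\circ}\,{\circ}\to\lt q'\,\#\#\#&\text{(zero)},\\
\lt q'\,{\circ}\,\#\#\#\to\lt q'\,{\bullet}\,\#\#\#,\qquad\lt q'\,\#\#\#\,{\circ}\to\lt q'\,\#\#\#\,{\bullet}\quad&\text{(up)},\\
\lt q'\to\lt q''&\text{(full)}.
\end{array}
\]
For a compound rule with left rule $u_1\to v_1$ and right rule $u_2\to v_2$, the working rule is
\[
\lt q''\,\#\,u_1\,\#\,u_2\,\#\ \to\ \lt q''\,\#\,v_1\,\#\,v_2\,\# .
\]
For type (c), we insert $\lt e$ before the last $\#$ on both sides.

Let $\mathcal F$ consist of the initial frame and of the following frames. The first letter is $\lt q'$, or it is $\lt q''$ and $x=N$. Exactly three separators are $\#$. Exactly $x$ separators are $\bullet$, and none of these lies between two letters $\#$.

All these frames are reached from the initial one. The set is closed under input edges in both directions; note that the zero rule can be undone only when $x=0$, that is, when no $\bullet$ is left. This proves (i).

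Working rules apply only in the presence of $\lt q''$. Then all $N$ separators other than the three letters $\#$ are $\bullet$. So the three letters $\#$ are consecutive separators, and they enclose two consecutive blocks $w_{i-1},w_i$. Every $i\in[N+1]$ occurs, and $\lt e$ is enclosed only for $i=N+1$. This proves (ii) and (iii).

\smallskip
\emph{Step 4: the symmetric case.} Take new letters $\lt q,\lt q',\lt q'',\lt e,\lt a,\lt b,\bar{\lt a},\bar{\lt b}$. The initial frame has $x=0$ and has $\lt q$ in a column of its own. In each column $j$ occupied by $w_i$ it has the \emph{address} $\lt a_j^{\,i}\,\lt b_j^{N+1-i}$, and also $\lt e_j$ if $i=N+1$.

Regard a compound rule $\rho$ as a single rule $u\to v$ on a set of columns $Z=X\sqcup Y$, where the left rule uses $X$ and the right rule uses $Y$. Take new letters $\lt m(\rho,j)$ for $j\in Z$, and put $\mu=\prod_{j\in Z}\lt m(\rho,j)_j$. Write $\lt a_Y=\prod_{j\in Y}\lt a_j$, and similarly for other letters and sets. With $\lt q,\lt q',\lt q''$ placed in one further column, the input rules are
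\[
\begin{array}{ll}
\lt q\,\lt b_X\lt a_Y\to\lt q'\mu&\text{(zero)},\\
\lt q'\mu\,\lt a_Z\to\lt q'\mu\,\bar{\lt a}_Z,\qquad\lt q'\mu\,\lt b_Z\to\lt q'\mu\,\bar{\lt b}_Z\quad&\text{(up)},\\
\lt q'\to\lt q''&\text{(full)}.
\end{array}
\]
The working rule is $\lt q''\mu\,u\to\lt q''\mu\,v$, with both sides multiplied by $\lt e_Y$ for type (c).

Let $\mathcal F$ consist of the initial frame, the frames obtained from it by one zero move and $x\le N$ up moves, and those obtained by a further full move when $x=N$. The letters $\lt m(\rho,j)$ record the rule $\rho$ and the injection $p$ used in the zero move. They force the up moves and the working moves to use the same $\rho$ and $p$. Since the up moves commute, $\mathcal F$ is closed under input edges in both directions, which proves (i).

Consider a frame containing $\lt q''$, reached by $y$ up moves of the first kind and $N-y$ of the second. Each column in $p(X)$ has lost $\lt a^y\lt b^{N+1-y}$, and each column in $p(Y)$ has lost $\lt a^{y+1}\lt b^{N-y}$. Addresses have degree $N+1$, so these are the complete addresses of the columns. Hence $p(X)$ consists of columns of $w_y$ and $p(Y)$ of columns of $w_{y+1}$. Conversely, every $\rho$ and $p$ with this property, for any $0\le y\le N$, occur in such a frame. The factor $\lt e_Y$ is available only if $y+1=N+1$. This proves (ii) and (iii).
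\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
By Lemma \ref{lem:base} and Proposition \ref{prop:iterate}, $\Ack_k$ is computed by a machine of either kind whose size is bounded by a primitive recursive function of $k$. Delete its input rules with label up. The graph of the remaining system is $\Gamma_0$, so it has a component $C$ that counts to $M=\Ack_k(0)$.

Take new letters $\xi,\eta$. To each output rule with label zero or full, append a last column in which $\xi$ is replaced by $\eta$. Give weight $1$ to the output rules with label zero, and weight $0$ to all other rules. Appending $\xi$ or $\eta$ to the monomials of $C$ in a new last column yields a component $\widetilde C$. It consists of two copies of $C$, with the zero and full edges now leading from the first copy to the second.

Crossing a zero edge forwards and returning through a full edge gives a closed walk of weight $1$. In any closed walk, the signed numbers of zero edges and of full edges add up to $0$. So a closed walk of non-zero weight uses edges of both sorts. Along it, $h$ takes the values $0$ and $M$, and hence all values in between. Thus $\widetilde C$ is $M$-essential.

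By Lemma \ref{lem:quadrics}, there is a strictly increasing primitive recursive function $\sigma$ with the following property. For each $k$ and each of the two kinds, some system with at most $\sigma(k)$ letters and rules of degree two has an $\Ack_k(0)$-essential component.

For (1), let $k$ be maximal with $\sigma(k)\le c$, and take the symmetric system. Its chain $J_\circ$ has type $(2,2)$. Put $d=2$ and $m=F(c)$.

For (2), let $k$ be maximal with $2\sigma(k)\le d$, and take the ordered system. Replace its letters by distinct monomials of degree $\sigma(k)$ in the first two variables of a column. One of these monomials divides another only if they are equal, so the essential component is unchanged as a weighted graph. The resulting chain $J_\circ$ has type $(2,d)$. Put $m=F(d)$.

We may assume that $F$ is increasing. In both cases $c$, $d$, $m$ and
\[
D=(d+1)^{2^{cm}}\ge\max(d,m)
\]
are then bounded by primitive recursive functions of $k$. So $\Ack_k(0)\ge c^{2D}$ once $k$ is large, that is, once $c$ is large in case (1) or $d$ is large in case (2). Choose $n\ge m$ such that $R_n$ contains the essential component. By Lemma \ref{lem:cycles}, for every term order, $\ini(J_n)$ has a minimal generator of degree greater than $D$. This proves the assertion about Gr\"obner bases.

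Finally, suppose that $\Ind(\ini(J_\circ))\le m$ for an $\Inc$-compatible order. Then $\ini(J_n)$ is generated by $\Inc_{m,n}\cdot\ini(J_m)$, and hence in degrees at most $D$ by Lemma \ref{lem:dube}. This is a contradiction, so $\min\mathrm I(J_\circ)>m$.
\end{proof}

\begin{remark}
The lower bound also holds for the ideal $J=\bigcup_nJ_n$ of $R$. The generators are homogeneous in each column, so $J\cap R_n=J_n$ and $\ini(J)\cap R_n=\ini(J_n)$. The minimal generator of large degree found above is therefore a minimal generator of $\ini(J)$.

The value $r=2$ in Theorem \ref{thm:lower} is the smallest possible. For $r=1$, each $J_n$ is a sum of ideals in disjoint sets of variables, and $\mathrm I(J_\circ)=\{1\}$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BS} D. Bayer and M. Stillman, \emph{On the complexity of computing syzygies}, J. Symbolic Comput. 6 (1988), 135--147.

\bibitem{CMSS} A. Conner, M. Micha{\l}ek, M. Schindler and B. Szendr\H{o}i, \emph{Polynomial systems admitting a simultaneous solution}, arXiv:2306.02085.

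\bibitem{Du} T. W. Dub\'e, \emph{The structure of polynomial ideals and Gr\"obner bases}, SIAM J. Comput. 19 (1990), 750--773.

\bibitem{GLa} A. Ghosh and S. Lasota, \emph{Equivariant ideals of polynomials}, arXiv:2402.17604.

\bibitem{GLo} A. Ghosh and A. Lopez, \emph{Computability of equivariant Gr\"obner bases}, arXiv:2507.08990.

\bibitem{Hi} G. Higman, \emph{Ordering by divisibility in abstract algebras}, Proc. London Math. Soc. (3) 2 (1952), 326--336.

\bibitem{HKL} C. J. Hillar, R. Krone and A. Leykin, \emph{Equivariant Gr\"obner bases}, arXiv:1610.02075.

\bibitem{HS} C. J. Hillar and S. Sullivant, \emph{Finite Gr\"obner bases in infinite dimensional polynomial rings and applications}, Adv. Math. 229 (2012), 1--25.

\bibitem{LT} R. Lazi\'c and P. Totzke, \emph{What makes Petri nets harder to verify: stack or data?}, in: Concurrency, Security, and Puzzles, Lecture Notes in Comput. Sci. 10160, Springer, 2017, 144--161.

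\bibitem{LR} D. V. Le and T. R\"omer, \emph{Equivariant lattice bases}, arXiv:2309.07246.

\bibitem{Li} F. Lindner, \emph{Finite numbers of initial ideals in non-Noetherian polynomial rings}, Proc. Amer. Math. Soc. 146 (2018), 3721--3733. We refer to the preprint version, arXiv:1708.07680.

\bibitem{MM} E. W. Mayr and A. R. Meyer, \emph{The complexity of the word problems for commutative semigroups and polynomial ideals}, Adv. Math. 46 (1982), 305--329.

\bibitem{Se} A. Seidenberg, \emph{On the length of a Hilbert ascending chain}, Proc. Amer. Math. Soc. 29 (1971), 443--450.

\bibitem{SOK} C. C. Squier, F. Otto and Y. Kobayashi, \emph{A finiteness condition for rewriting systems}, Theoret. Comput. Sci. 131 (1994), 271--294.

\end{thebibliography}

\end{document}
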